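\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{A compact Alexandrov space without regular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a compact Alexandrov space of nonnegative curvature in which no tangent cone is a Hilbert space. On this space the Brenier--McCann theorem fails for every initial measure, and the Wasserstein space over it has no Hilbert tangent cone either. The example is a convex set of persistence diagrams. We compute all tangent cones of the ambient spaces of diagrams, construct parallel transport along their geodesics, and show that they have regular points exactly when the diagonal has dimension at most three.
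\end{abstract}

\maketitle

\section{Introduction} \label{section1}

Let $X$ be a complete geodesic space of nonnegative Alexandrov curvature, possibly of infinite dimension. A point $p \in X$ is \emph{regular} if the tangent cone $T_pX$ is isometric to a Hilbert space. The regular points are those at which one can hope to do Riemannian geometry on $X$.

In finite dimensions they are dense \cite{BGP} and have full measure \cite{OS}. Petrunin's parallel transport identifies the tangent cones along the interior of a geodesic, and shows that the regular set is convex \cite{Petrunin}. Bertrand proved the Brenier--McCann theorem in this setting: the optimal transport from an absolutely continuous measure is given by a map \cite{Bertrand}.

The basic infinite-dimensional example is the Wasserstein space $P(M)$ of a closed nonnegatively curved manifold. It is compact, and its regular points are again dense, since they include the absolutely continuous measures \cite[Proposition A.33]{LV}. Gigli showed that they are exactly the initial measures for which the Brenier--McCann theorem holds \cite{Gigli}. Juillet found that Petrunin's theorem is false in $P(M)$ \cite{Juillet}. Lott nevertheless carried out Petrunin's construction along certain geodesics of regular points \cite{Lott}, as a step toward making formal Riemannian calculations rigorous in metric geometry.

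To pursue this in a general Alexandrov space, one first needs to know that regular points exist. The closest general result comes from the work of Plaut \cite{Plaut}; see also \cite{AKP}. Given countably many points $x_i \in X$, for all $p$ in a dense $G_\delta$ set the directions from $p$ to the $x_i$ lie in a Hilbert subcone of $T_pX$. If $X$ is separable then the $x_i$ can be taken to be dense. This suggests that a generic point should be regular, at least when $X$ is compact. We show that there may be no regular point at all.

\begin{theorem} \label{main}
There is a compact Alexandrov space $X$ of nonnegative curvature that has no regular point. More precisely, from each $p \in X$ there issues a geodesic, of length at least $\frac18$, whose angle with every geodesic from $p$ is at most $\pi - \arctan \frac18$. No tangent cone of $X$ is separable.
\end{theorem}

Optimal transport on this space, with the quadratic cost, is singular for every initial measure. Note that $P(X)$ is also a compact Alexandrov space of nonnegative curvature \cite[Proposition 2.10]{Sturm}.

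\begin{theorem} \label{transport}
Let $X$ be the space of Theorem \ref{main}, and let $\mu$ be any Borel probability measure on $X$.
\begin{enumerate}
\item For each $\epsilon > 0$ there is some $\nu \in P(X)$ for which the optimal plan from $\mu$ to $\nu$ is unique, and splits the mass at $p$ equally between two distinct points, for all $p$ in a set of $\mu$-measure at least $1 - \epsilon$.
\item The measure $\mu$ is not a regular point of $P(X)$.
\end{enumerate}
\end{theorem}

In particular, no reference measure on $X$ has good transport behavior in the sense of Kell \cite{Kell}.

The space $X$ is a convex subset of a space of persistence diagrams. For $m \ge 1$, let $D_m$ be the space of finite or countable multisets $p$ of points $(y_j, w_j) \in \R^m \times (0,\infty)$ with $\sum_j w_j^2 < \infty$. It carries the quadratic transport metric in which points can be created and destroyed at the boundary of the half-space; see Section \ref{section2}. The usual space of diagrams is $D_1$, with the boundary playing the role of the diagonal. Put
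\begin{equation} \label{defY}
Y(p) = \left\{ y \in \R^m \: : \: \liminf_{j \to \infty} \frac{|y - y_j|^2}{w_j} > 0 \right\},
\end{equation}
with $Y(p) = \R^m$ if $p$ is finite. Let $\Lambda \subset \ell^2$ be the cone of nonnegative nonincreasing sequences.

\begin{theorem} \label{diagrams}
Let $m \ge 1$.
\begin{enumerate}
\item The tangent cone $T_pD_m$ is an $\ell^2$-product. It has one factor $(\R^{m+1})^k/S_k$ for each point of $p$ of multiplicity $k$, and one factor $\Lambda$ for each $y \in Y(p)$.
\item Along the interior of any geodesic of $D_m$, the tangent cones are related by isometries that satisfy Petrunin's second variation inequality.
\item If $m \le 3$ then the regular set of $D_m$ contains a dense $G_\delta$ set, and it contains the interior of any geodesic that starts at a regular point. If $m \ge 4$ then $D_m$ has no regular point.
\end{enumerate}
\end{theorem}

\begin{remark}
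Thus $D_4$ behaves in the opposite way from $P(M)$. It has parallel transport along all geodesics, but no regular points. Like the Wasserstein space of $\R^n$, it is the space of orbit closures of an isometric action on a separable Hilbert space (Proposition \ref{quotient}). Hence such an action need not have any analog of a principal orbit.
\end{remark}

\begin{remark}
The curvature bound for $D_1$ is due to Turner, Mileyko, Mukherjee and Harer \cite{TMMH}. It was extended to general spaces of diagrams by Che, Galaz-Garc\'ia, Guijarro and Membrillo Solis \cite{CGGM}. They also computed the tangent cone at the empty diagram, which is a special case of Theorem \ref{diagrams}(1), and observed that all angles there are at most $\pi/2$. We use the same observation in (\ref{key}). The new point is that the singularity of the empty diagram can survive at every other diagram. A point of height $w$ prevents the creation of new points only within a distance of order $\sqrt{w}$, and there may not be enough points to prevent it everywhere.

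Halbeisen gave an infinite-dimensional Alexandrov space with a tangent cone that is not a length space \cite{Halbeisen}. We know of no earlier example, even a noncompact separable one, that has no regular point.
\end{remark}

\begin{remark}
The product of any nonnegatively curved space with a rescaled copy of $X$ has no regular point. Hence such spaces are Gromov--Hausdorff dense among the compact Alexandrov spaces of nonnegative curvature. We do not know whether a compact example can have curvature at least $1$, or can be a limit of nonnegatively curved manifolds.
\end{remark}

Section \ref{section2} contains the basic facts about $D_m$. Theorem \ref{diagrams} is proved in Section \ref{section3}, and Theorems \ref{main} and \ref{transport} in Section \ref{section4}.

\section{Spaces of diagrams} \label{section2}

Geodesics will be minimizing and have constant speed. Recall that $T_pX$ is the completion of the set of geodesics issuing from $p$, for the pseudometric $\lim_{s \to 0} d(c(s), c'(s))/s$. An \emph{opposite} of $v \in T_pX$ is a vector $u$ such that the vertex is a midpoint of $u$ and $v$. If $p$ is regular then every tangent vector has an opposite.

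We write a point of the closed half-space $\R^m \times [0,\infty)$ as $a = (y(a), h(a))$, and call $h(a)$ its height. For $p \in D_m$, put $|p|^2 = \sum_{a \in p} h(a)^2$. Only finitely many points of $p$ lie above any given positive height. When we specify a diagram by listing points, those on the boundary are to be discarded.

\begin{definition}
A \emph{coupling} of $p, q \in D_m$ is a countable family of pairs $(z_j, z_j')$ in the closed half-space, such that the $z_j$ form $p$ and the $z_j'$ form $q$. Its cost is $\sum_j |z_j - z_j'|^2$. We define $d(p,q)^2$ to be the infimum of the cost.
\end{definition}

By \cite[Theorem B]{CGGM}, applied to the half-space and its boundary, $(D_m, d)$ is a complete separable geodesic space of nonnegative Alexandrov curvature. In particular, its geodesics do not branch.

A \emph{matching} ${\mathcal M}$ is a bijection between a part of $p$ and a part of $q$. It gives a coupling, in which each unmatched point is paired with the boundary point below it. Any coupling costs at least as much as the matching formed by its pairs of interior points. The cost of ${\mathcal M}$ is
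\begin{equation} \label{cost}
|p|^2 + |q|^2 - \sum_{(a,b) \in {\mathcal M}} g(a,b),
\end{equation}
where
\begin{equation} \label{gain}
g(a,b) = 2 h(a) h(b) - |y(a) - y(b)|^2.
\end{equation}
We say that a path $c : [0,1] \to D_m$ is \emph{linear} if $c(s)$ consists of the points $z_j(s) = (1-s) z_j + s z_j'$, where $\{(z_j, z_j')\}$ is the coupling given by an optimal matching.

\begin{lemma} \label{linear}
Optimal matchings exist, and all of their pairs satisfy $g \ge 0$. Linear paths are geodesics. The restriction of any geodesic to a proper closed subinterval is linear, after reparametrization.
\end{lemma}
\begin{proof}
Deleting the pairs with $g < 0$ lowers the cost. Take a minimizing sequence of matchings with no such pairs, and enumerate the points of $p$ and $q$. After passing to a subsequence, each given pair either lies in all late matchings or in none of them. The pairs of the first kind form a matching ${\mathcal M}$. Since $0 \le g(a,b) \le 2h(a)h(b)$, the Cauchy--Schwarz inequality shows that the pairs with an index greater than $N$ contribute $o(1)$ to (\ref{cost}) as $N \to \infty$, uniformly along the sequence. Hence ${\mathcal M}$ is optimal.

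A linear path from $p$ to $q$ has $d(c(s), c(t)) \le |s-t| \, d(p,q)$, so it is a geodesic. Finally, by nonbranching, a proper subsegment of a geodesic is the only geodesic between its endpoints.
\end{proof}

The next proposition is only needed for the remark about principal orbits. Let $(r_j)$ be a dense sequence in $\R^m$. Let $H$ be the affine Hilbert space of sequences $z = (y_j, w_j)_j$ in $\R^m \times \R$ with $\sum_j (|y_j - r_j|^2 + w_j^2) < \infty$. Let $G$ be the group of isometries of $H$ generated by the sign changes of the $w_j$, and by the permutations $\sigma$ with $\sum_j |r_{\sigma(j)} - r_j|^2 < \infty$. Write $\Phi(z)$ for the diagram formed by the points $(y_j, |w_j|)$.

\begin{proposition} \label{quotient}
The map $\Phi : H \to D_m$ is surjective, and $d(\Phi(z), \Phi(z')) = \inf_{\gamma \in G} |\gamma z - z'|$.
\end{proposition}
\begin{proof}
To realize a given diagram, assign to its $i$th point $a_i$ a new index $j$ with $|r_j - y(a_i)| < 2^{-i}$, and use the entry $(r_j, 0)$ at each unassigned index. Each $\gamma \in G$ gives a coupling of cost at most $|\gamma z - z'|^2$, which proves one inequality.

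For the other, by continuity we can assume that only finitely many of the $w_j$ and $w_j'$ are nonzero, and that these are positive. Pair their indices according to an optimal matching. The sequences $(y_j)$ and $(y_j')$ remain dense when finitely many terms are removed. Hence a back-and-forth construction extends the pairing to a permutation $\sigma$, such that each new pair has at least one entry of height zero, and the sum of $|y_j - y'_{\sigma(j)}|^2$ over the new pairs is less than a given $\epsilon$. Then $\sigma \in G$, and the squared distance realized by $\sigma$ is at most $d(\Phi(z), \Phi(z'))^2 + \epsilon$.
\end{proof}

\section{Tangent cones and parallel transport} \label{section3}

\subsection{Computation of the tangent cones}

Fix $p \in D_m$, with points $a_j = (y_j, w_j)$. Let $(C_p, \rho)$ be the $\ell^2$-product in Theorem \ref{diagrams}(1). It is a complete cone. An element $v \in C_p$ consists of
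\begin{itemize}
\item vectors $v_j \in \R^{m+1}$, given up to permutations among coincident points of $p$, and
\item sequences $\lambda^y \in \Lambda$ for $y \in Y(p)$,
\end{itemize}
with $|v|^2 = \sum_j |v_j|^2 + \sum_y |\lambda^y|^2 < \infty$. We call $v$ \emph{finite} if only finitely many of the $v_j$ and $\lambda^y_i$ are nonzero. The finite elements are dense.

Let $p + v$ be the diagram formed by the points $a_j + v_j$, reflected into the half-space if necessary, together with the \emph{new} points $(y, \lambda^y_i)$. The evident coupling gives
\begin{equation} \label{short}
d(p + v, p + v') \le \rho(v, v').
\end{equation}

\begin{lemma} \label{finite}
If $v, v' \in C_p$ are finite then $d(p + sv, p + sv') = s \rho(v, v')$ for all small $s > 0$.
\end{lemma}
\begin{proof}
Take an optimal matching of $p + sv$ and $p + sv'$. By (\ref{short}), matched points are at distance $O(s)$ from each other, and unmatched points have height $O(s)$.

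Let $a$ be one of the finitely many points of $p$ at which $v$ or $v'$ has a nonzero component, and let $k$ be its multiplicity. The point $a$ is isolated in $p$ and has positive height. Hence for small $s$, the $k$ points of $p + sv$ near $a$ are matched with the $k$ points of $p + sv'$ near $a$. Their cost is at least $s^2$ times the squared distance between the components of $v$ and $v'$ in $(\R^{m+1})^k/S_k$.

Now let $b = (y, s\lambda)$ be a new point of either diagram. For small $s$ there are three possibilities. Either $b$ is unmatched, or it is matched with a new point over the same $y$, or it is matched with an unmoved point $a_j$. In the last case $w_j = O(s)$, so $j$ is large. As $y \in Y(p)$, we have $|y - y_j|^2 \ge \kappa w_j$ for some $\kappa > 0$ that is independent of $s$. For small $s$ this gives
\begin{equation}
|b - a_j|^2 \ge s^2 \lambda^2 + (\kappa - 2s\lambda) w_j \ge s^2 \lambda^2,
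\end{equation}
so the pair costs at least as much as leaving $b$ unmatched. The terms that involve new points over $y$ therefore cost at least $s^2$ times the cost of some partial matching of the sequences $\lambda^y$ and $(\lambda')^y$. By the rearrangement inequality, this is at least $s^2 |\lambda^y - (\lambda')^y|^2$.

No term of the cost has been used twice. Summing gives the inequality opposite to (\ref{short}).
\end{proof}

\begin{lemma} \label{germ}
Any linear geodesic from $p$ has the form $s \mapsto p + sv$, with $v \in C_p$.
\end{lemma}
\begin{proof}
Let the geodesic come from an optimal matching of $p$ with $q$. We only have to show that if $b = (y, t)$ is an unmatched point of $q$, then $y \in Y(p)$. We can assume that $p$ is infinite.

Let $h_j$ be the height of the partner of $a_j$, with $h_j = 0$ if there is none. The partners are distinct points of $q$, so $h_j \to 0$. Matching $a_j$ with $b$ instead cannot lower the cost. By (\ref{cost}) and (\ref{gain}),
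\begin{equation}
2 t w_j - |y - y_j|^2 \le 2 w_j h_j.
\end{equation}
Thus $|y - y_j|^2 \ge t w_j$ for large $j$.
\end{proof}

From Lemma \ref{finite}, inequality (\ref{short}) and the density of the finite elements,
\begin{equation}
\lim_{s \to 0} \frac{d(p + sv, p + sv')}{s} = \rho(v, v')
\end{equation}
for all $v, v' \in C_p$. Together with Lemmas \ref{linear} and \ref{germ}, this embeds $T_pD_m$ isometrically in $C_p$. If $v$ is finite then Lemma \ref{finite}, with $v' = 0$, shows that $s \mapsto p + sv$ is a geodesic for small $s$. Hence the image is dense, and so is all of $C_p$. This proves Theorem \ref{diagrams}(1).

If a vector in an $\ell^2$-product has an opposite then so does each of its components. No nonzero vector of $\Lambda$ has an opposite. If $k \ge 2$ and $e \neq 0$ then neither does $(e, 0, \ldots, 0) \in (\R^{m+1})^k/S_k$, since a representative of its opposite would have to be the negative of each of its permutations. We obtain the following criterion.

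\begin{proposition} \label{criterion}
A diagram $p \in D_m$ is regular if and only if all of its points have multiplicity one and $Y(p) = \emptyset$.
\end{proposition}

\subsection{Parallel transport}

Let $c : [0,1] \to D_m$ be a geodesic. Since we are concerned with interior times, Lemma \ref{linear} allows us to assume that $c$ is linear. Write its trajectories as $z_j(t) = (y_j(t), w_j(t))$, with constant velocities $u_j$. For $t \in (0,1)$, all of the heights $w_j(t)$ are positive.

\begin{lemma} \label{along}
Two trajectories that meet at a time $t \in (0,1)$ coincide. The set $Y(c(t))$ is independent of $t \in (0,1)$, and is contained in $Y(c(0))$.
\end{lemma}
\begin{proof}
If $z_i(t) = z_j(t)$ then exchanging the endpoints $z_i(1)$ and $z_j(1)$ lowers the cost of the coupling by $2t(1-t) |u_i - u_j|^2$. Hence $u_i = u_j$.

For the rest, we can assume that there are infinitely many trajectories. Matched pairs have $g \ge 0$, and unmatched points move vertically, so
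\begin{equation} \label{drift}
|y_j(1) - y_j(0)|^2 \le 2 w_j(0) w_j(1).
\end{equation}
Fix $s \in [0,1)$ and $t \in (0,1)$. Since $w_j(0)$ and $w_j(1)$ tend to zero, (\ref{drift}) gives $|y_j(t) - y_j(s)|^2 \le \epsilon_j w_j(s)$ with $\epsilon_j \to 0$. Also $w_j(t) \ge \min(t, 1-t) \, w_j(s)$. Consequently, if $|y - y_j(s)|^2 / w_j(s) \to 0$ along a sequence of indices with $w_j(s) > 0$, then $|y - y_j(t)|^2 / w_j(t) \to 0$ along the same sequence. That is, $Y(c(t)) \subset Y(c(s))$. This proves the lemma.
\end{proof}

Given $s, t \in (0,1)$, Lemma \ref{along} identifies the factors of $T_{c(s)}D_m$ with those of $T_{c(t)}D_m$. We define the parallel transport $P_{s,t}$ to be the resulting isometry. It keeps the vector attached to each trajectory, and the sequence attached to each $y$. Clearly $P_{t,r} \circ P_{s,t} = P_{s,r}$.

Let $v, v' \in T_{c(s)}D_m$ be normal to $c$, meaning that $\sum_j \langle u_j, v_j \rangle = \sum_j \langle u_j, v_j' \rangle = 0$. This condition is well-defined, since coincident points have equal velocities. Choose representatives that realize $\rho(v,v')$. Couple $z_j(s) + \epsilon v_j$ with $z_j(t) + \epsilon v_j'$, and couple the new points over each $y$ in order. This gives
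\begin{equation}
d \left( c(s) + \epsilon v, \: c(t) + \epsilon P_{s,t} v' \right)^2 \le d(c(s), c(t))^2 + \epsilon^2 \rho(v, v')^2,
\end{equation}
which is the second variation inequality of \cite{Petrunin}, with no error term. This proves Theorem \ref{diagrams}(2).

\subsection{Regular points}

Suppose first that $m \ge 4$. For any $p \in D_m$ we have $\sum_j w_j^{m/2} < \infty$, so the balls $B(y_j, \sqrt{w_j}) \subset \R^m$ have finite total volume. By the Borel--Cantelli lemma, almost every $y$ lies in only finitely many of them, and hence belongs to $Y(p)$. By Proposition \ref{criterion}, $p$ is not regular.

Now suppose that $m \le 3$. Let $U_n$ be the set of $p \in D_m$ for which the open balls $B(y_j, \sqrt{w_j/n})$, taken over the $j$ with $w_j < 1/n$, cover $[-n,n]^m$. A finite subcover exists and is stable under small changes of its centers and radii. If $q$ is close to $p$ then each of the finitely many points involved is matched with a nearby point of $q$. Hence $U_n$ is open.

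To see that $U_n$ is dense, take an $r$-net in $[-n,n]^m$ with $O(r^{-m})$ elements. To a given diagram, add a point of height $2nr^2$ over each element of the net. For small $r$ the result lies in $U_n$. Its squared distance from the given diagram is $O(r^{4-m})$, which tends to zero with $r$.

The set $V_n$ of diagrams whose points of height at least $1/n$ all have multiplicity one is also open and dense. If $p \in \bigcap_n (U_n \cap V_n)$ then $p$ has no multiple point and $Y(p) = \emptyset$, so $p$ is regular. By the Baire category theorem, this intersection is a dense $G_\delta$ set.

Finally, let $c$ be a geodesic with $c(0)$ regular. After shortening it slightly, we can assume that it is linear. By Lemma \ref{germ}, it creates no new points. By Lemma \ref{along}, for $t \in (0,1)$ the points of $c(t)$ are distinct and $Y(c(t)) = \emptyset$. Hence $c(t)$ is regular. This proves Theorem \ref{diagrams}.

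\section{The compact example} \label{section4}

\subsection{Construction of the space}

Put
\begin{equation}
X = \Big\{ p \in D_2 \: : \: y_j \in [0,1]^2 \text{ for all } j, \text{ and } \sum_j w_j \le 1 \Big\}.
\end{equation}
Note that $|p| \le 1$ for $p \in X$.

\begin{lemma}
With the restricted metric, $X$ is a compact Alexandrov space of nonnegative curvature.
\end{lemma}
\begin{proof}
Along a linear geodesic, the sum of the heights is an affine function of time. If the endpoints are in $X$ then the $y_j(t)$ stay in the square. Hence such a geodesic lies in $X$. It follows that $X$ is a geodesic space, and it inherits the curvature bound from $D_2$.

Given a sequence in $X$, list the points of each diagram by nonincreasing height, appending boundary points of the square if the diagram is finite. Then $w_j \le 1/j$. After passing to a subsequence, the $j$th points converge for each $j$. The limits form an element of $X$, by Fatou's lemma. Since $\sum_{j > N} w_j^2 \le 1/N$ uniformly, the subsequence converges to it in $D_2$.
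\end{proof}

Fix $t \in (0, \frac18]$. For $y \in [0,1]^2$, let $x_y \in X$ be the diagram with the single point $(y,t)$. We say that $y$ is \emph{free} for $p \in X$ if $|y - y_j|^2 \ge 2 t w_j$ for all $j$. By (\ref{cost}) and (\ref{gain}), this is equivalent to
\begin{equation} \label{free}
d(p, x_y)^2 = |p|^2 + t^2.
\end{equation}
In particular, it is a closed condition on $(p,y)$. The points that are not free for $p$ lie in disks of radii $\sqrt{2tw_j}$, so
\begin{equation} \label{area}
\operatorname{area} \{ y \in [0,1]^2 \: : \: y \text{ is not free for } p \} \le 2 \pi t \sum_j w_j \le 2 \pi t < 1.
\end{equation}

Suppose that $y$ is free for $p$. Then the empty matching of $p$ and $x_y$ is optimal. Let $c_{p,y}$ be the corresponding linear geodesic. The diagram $c_{p,y}(s)$ consists of the point $(y, st)$ and the diagram $p_s$ obtained from $p$ by multiplying all heights by $1-s$. In comparing $c_{p,y}(s)$ with any $q \in X$, we can leave the point $(y,st)$ unmatched. As $d(p, p_s) \le s|p|$, this gives
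\begin{align} \label{key}
d(q, c_{p,y}(s))^2 & \le d(q, p_s)^2 + s^2 t^2 \\
& \le d(q,p)^2 + 2 s |p| \, d(q,p) + s^2 d(p, x_y)^2. \notag
\end{align}

\begin{proof}[Proof of Theorem \ref{main}]
Take $t = \frac18$ and $p \in X$. By (\ref{area}), uncountably many $y$ are free for $p$. For each of them, $c_{p,y}$ has length at least $t$. By (\ref{key}), for all $q \neq p$ and $s \in (0,1]$, the cosine of the comparison angle at $p$ between $q$ and $c_{p,y}(s)$ is at least
\begin{equation}
- \, \frac{|p|}{\sqrt{|p|^2 + t^2}} \: \ge \: - \, \frac{1}{\sqrt{1 + t^2}}.
\end{equation}
Hence $c_{p,y}$ makes an angle of at most $\pi - \arctan t$ with every geodesic from $p$. The bound passes to the completed space of directions. Thus the initial velocity of $c_{p,y}$ has no opposite, and $p$ is not regular.

The cone $T_pX$ is isometrically embedded in $T_pD_2$. In the description of Theorem \ref{diagrams}(1), the velocity of $c_{p,y}$ has $v_j = (0, -w_j)$ and $\lambda^y = (t, 0, 0, \ldots)$, and its other components vanish. The velocities for distinct free points are therefore at distance $\sqrt{2} \, t$ from each other. Hence $T_pX$ is not separable.
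\end{proof}

\subsection{Optimal transport on $X$}

We now prove Theorem \ref{transport}. Let $\mu \in P(X)$ and $\epsilon \in (0,1)$. Choose $t$ with $8 \pi t \le \epsilon$. By (\ref{area}) and Fubini's theorem,
\begin{equation}
\int_{[0,1]^2} \mu \{ p \: : \: y \text{ is not free for } p \} \: dy \le 2 \pi t.
\end{equation}
The integrand is thus at most $4 \pi t$ on a set of area at least $\frac12$. Pick distinct points $y$ and $y'$ in this set. Let $E \subset X$ be the closed set of diagrams for which both are free. Then $\mu(E) \ge 1 - \epsilon$.

Let $\delta$ be the distance function from $\{x_y, x_{y'}\}$, and let $\| \cdot \|$ denote the norm in $L^2(\mu)$. By (\ref{free}), the diagrams in $E$ are equidistant from $x_y$ and $x_{y'}$. For $p \in E$, send half of the mass at $p$ along $c_{p,y}$ and half along $c_{p,y'}$. For $p \notin E$, send the mass along a shortest geodesic to $\{x_y, x_{y'}\}$, chosen measurably in $p$. Let $\mu_s$ be the distribution of the mass at time $s \in [0,1]$.

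Along each of these geodesics, $\delta$ decreases linearly to zero. Hence
\begin{equation} \label{norms}
\| \delta \|_{L^2(\mu_s)} = (1-s) \| \delta \|, \qquad W_2(\mu_s, \mu_{s'}) \le |s - s'| \, \| \delta \|.
\end{equation}
As $\delta$ is $1$-Lipschitz, the first equation gives $W_2(\mu, \mu_s) \ge s \| \delta \|$. It follows that $\{\mu_s\}$ is a Wasserstein geodesic with speed $\| \delta \| > 0$, and that the plans from $\mu$ to $\mu_s$ just described are optimal.

Put $\nu = \mu_{1/2}$. Our plan from $\mu$ to $\nu$ splits the mass at each $p \in E$ equally between $c_{p,y}(\frac12)$ and $c_{p,y'}(\frac12)$, which are distinct. We show that it is the only optimal plan, by the usual nonbranching argument (cf. \cite[Theorem 7.30]{Villani}). Any plan $\Pi$ from $\mu$ to $\nu$ satisfies
\begin{equation}
\| d(p,q) \|_{L^2(\Pi)} \ge \| \delta(p) - \delta(q) \|_{L^2(\Pi)} \ge \| \delta \| - \| \delta \|_{L^2(\nu)} = \tfrac12 \| \delta \|.
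\end{equation}
If $\Pi$ is optimal then equality holds throughout, so $\Pi$ is concentrated on the closed set
\begin{equation}
\Gamma = \{ (p,q) \: : \: \delta(p) = 2 \delta(q) = 2 d(p,q) \}.
\end{equation}
Given $q$, fix a shortest geodesic from $\{x_y, x_{y'}\}$ to $q$. If $(p,q) \in \Gamma$ then continuing it by a geodesic from $q$ to $p$ gives a geodesic of twice the length. Since geodesics do not branch, there is at most one such $p$. Thus $\Gamma$ is a graph over the second variable, and $\Pi$ is determined by $\nu$. This proves Theorem \ref{transport}(1).

Define $\beta : X \to \R$ by $\beta(p) = |p|$ for $p \in E$, and $\beta(p) = \delta(p)$ for $p \notin E$. By (\ref{free}),
\begin{equation}
\| \beta \|^2 = \| \delta \|^2 - t^2 \mu(E) < \| \delta \|^2.
\end{equation}
If $c$ is any of the geodesics that we used from $p$, then for all $q \in X$,
\begin{equation} \label{pointwise}
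d(q, c(s))^2 \le d(q,p)^2 + 2 s \beta(p) \, d(q,p) + s^2 \delta(p)^2.
\end{equation}
This is (\ref{key}) when $p \in E$, and the triangle inequality otherwise. Given $\sigma \in P(X)$, glue an optimal plan from $\mu$ to $\sigma$ with our plan from $\mu$ to $\mu_s$, along $\mu$. Integrating (\ref{pointwise}) and applying the Cauchy--Schwarz inequality gives
\begin{equation}
W_2(\sigma, \mu_s)^2 \le W_2(\sigma, \mu)^2 + 2 s \| \beta \| \, W_2(\sigma, \mu) + s^2 \| \delta \|^2.
\end{equation}
Hence the cosine of the angle between $\{\mu_s\}$ and any other geodesic from $\mu$ is at least $- \| \beta \| / \| \delta \| > -1$. The initial velocity of $\{\mu_s\}$ therefore has no opposite in $T_\mu P(X)$. This proves Theorem \ref{transport}.

\end{document}
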